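# The exact scope and the cost of the positive-map criterion for separability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Størmer extended the Horodecki criterion to normal states on $B(K)\bar\otimes B(H)$ and proposed replacing $B(K)$ by other von Neumann algebras. We determine exactly when this is possible. The criterion holds on $M\bar\otimes N$ if and only if $M$ is injective or $N$ is abelian. For C\*-algebras it holds on $A\otimes_{\min}B$ if and only if $A$ is nuclear or $B$ is abelian. We also show that detecting all robustly entangled states on $\mathbb C^d\otimes\mathbb C^d$ requires $\exp(\Theta(d^4))$ positive maps. The best previous lower bound was $\exp(cd^3/\log d)$.

## 1. Known results and new results

All algebras are nonzero and unital. A normal state on $M\bar\otimes N$ is *separable* if it lies in the norm-closed convex hull of the normal product states, and *entangled* otherwise. A state on $A\otimes_{\min}B$ is *weakly separable* if it lies in the weak\*-closed convex hull of the product states.

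Every separable state $\rho$ satisfies

$$\rho\circ(\mathrm{id}\otimes\psi)\ge0\ \text{ on } M\otimes M_k\quad\text{for all $k$ and all positive maps }\psi:M_k\to N.\tag{PM}$$

We use the same condition for C\*-algebras. It is the dual form of the usual condition $(\mathrm{id}\otimes\psi)(h)\ge0$ on a density operator $h$.

**Previous work.** The Horodeckis [1] proved that (PM) implies separability for matrix algebras. Størmer [2, Theorem 7] proved the criterion for normal states on $B(K)\bar\otimes B(H)$. He expected it to generalize to other von Neumann algebras in place of $B(K)$, and indicated the formulation for semifinite algebras. In [3] he treated a nuclear algebra tensored with a UHF algebra, and left the extension to more general C\*-algebras as an open problem.

Miller and Olkiewicz [4] proved the criterion for injective $M$ and for nuclear $A$. Rahaman and Wasilewski [5] recently obtained a version for separable elements under the same hypotheses. These results give sufficient conditions only.

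On the quantitative side, call a state $\rho$ on $\mathbb C^d\otimes\mathbb C^d$ *$\kappa$-robustly entangled* if $\kappa^{-1}\rho+(1-\kappa^{-1})I/d^2$ is entangled. A positive map $\psi$ *detects* $\rho$ if $(\mathrm{id}\otimes\psi)(\rho)\not\ge0$. Let $N(d)$ be the least number of positive maps $M_d\to M_d$ that together detect all 2-robustly entangled states. Aubrun and Szarek [6] proved $N(d)+1\ge\exp(cd^3/\log d)$. The standard volumetric upper bound is $\exp(Cd^4)$.

**Theorem A.** *For von Neumann algebras $M,N$ the following are equivalent.*

1. *Every normal state on $M\bar\otimes N$ satisfying (PM) is separable.*
2. *$M$ is injective or $N$ is abelian.*

*If (2) fails, there is an entangled normal state $\rho$ such that $\rho\circ(\mathrm{id}\otimes\psi)\ge0$ on $M\otimes_{\min}Q$ for every C\*-algebra $Q$ and every positive map $\psi:Q\to N$.*

*If $M$ is semifinite and not injective, and $\dim H\geq2$, there is an entangled normal state on $M\bar\otimes B(H)$ with the following property. Its density $h$ lies in the algebraic tensor product, and $(\mathrm{id}\otimes\psi)(h)\ge0$ for every positive map $\psi$ from $B(H)$ to any C\*-algebra.*

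Thus Størmer's proposed generalization already fails for the free group factor $L(\mathbb F_2)$ coupled to one qubit.

**Theorem B.** *Let $A,B$ be C\*-algebras. Every state on $A\otimes_{\min}B$ satisfying (PM) is weakly separable if and only if $A$ is nuclear or $B$ is abelian. Otherwise there is a counterexample that remains positive under positive maps into $B$ with any domain.*

So nuclearity is necessary in [3]. Taking $A=B(\ell^2)$ and $B=M_2$ shows that normality cannot be dropped from Størmer's original theorem, even if one asks only for weak separability.

**Theorem C.** *There is an absolute constant $c>0$ with the following property. If $1\le\kappa\le c\sqrt d$, there is a probability measure $\mu$ on the $\kappa$-robustly entangled states of $\mathbb C^d\otimes\mathbb C^d$ such that*
$$\mu\{\rho:\psi\text{ detects }\rho\}\le\exp(-cd^4/\kappa^4)$$
*for every positive map $\psi:M_d\to M_k$ with $k\le\exp(cd^3/\kappa^2)$. Moreover $N(d)\le10^{d^4}$. Hence $\log N(d)=\Theta(d^4)$.*

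The new statements are the necessity assertions and counterexamples in Theorems A and B, and the lower bound in Theorem C. That bound has the optimal order of exponent, and it persists when the maps have output dimension $\exp(cd^3)$. We include short proofs of the known directions. We do not claim that the dependence on $\kappa$ or the threshold for $k$ is optimal.

**Standard facts.** We use the following results; see [7, 8].

- $P\subset B(H)$ is injective if and only if it is the range of a norm-one projection on $B(H)$.
- The von Neumann algebra generated by a directed family of injective subalgebras is injective.
- An algebra $P\subset B(H)$ with a faithful normal tracial state $\tau$ is injective if $\tau$ extends to a state $\varphi$ on $B(H)$ with $\varphi(xX)=\varphi(Xx)$ for $x\in P$, $X\in B(H)$.
- If $M$ is injective, its identity map is a point-weak\* limit of compositions $M\to M_k\to M$ of normal unital completely positive maps. For nuclear C\*-algebras the analogous approximation holds in the point-norm topology.
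- $A$ is nuclear if and only if $A^{**}$ is injective.
- An injective algebra with separable predual is singly generated ([7] together with [9, 10]), and hence is generated by two unitaries.

## 2. A qubit detects non-injectivity

Let $S$ be the sphere of rank-one projections in $M_2$. For $y\in M_2$ define $\hat y\in C(S)$ by $\hat y(p)=\operatorname{Tr}(py)$. Let $V$ be a C\*-algebra or the dual of one. Call a linear map $T:M_2\to V$ *representable in $V$* if $T(y)=\pi(\hat y)$ for some positive linear map $\pi:C(S)\to V$.

**Proposition 1.** *Let $P$ be a non-injective von Neumann algebra that is either properly infinite, or of type II$_1$ with a faithful normal tracial state. Then, in some faithful representation $P\subset B(H)$, there is a map $T:M_2\to P$ that is representable in $B(H)$ but not in $P$.*

We first express non-injectivity by a finite system of equations, in the spirit of Kavruk's interpolation criteria [11]. We then encode the system in a moment problem on $S$. In the finite case the size of the system must be bounded in advance. For this we adjoin generators one at a time, a device also used by Okayasu [12].

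**Lemma 2.** *If $P\subset B(H)$ is not injective, there is a system*
$$\sum_{i=1}^n a_{si}Z_ib_{si}=c_s\qquad(1\le s\le m),\tag{1}$$
*with all $a_{si},b_{si},c_s\in P$, that is solvable by contractions in $B(H)$ but not by contractions in $P$. If $P$ has a faithful normal tracial state $\tau$, one can take $(n,m)=(7,4)$.*

*Proof.* Suppose there is no such system. Consider all valid relations $\sum_i\lambda_iZ_i=c$, where the $\lambda_i$ are scalars, the $Z_i$ are contractions in $B(H)$, and $c\in P$. Any finitely many of them remain valid after each contraction involved is replaced by a suitable contraction in $P$.

By Tychonoff's theorem and weak\* compactness, some function $\Phi$ from the unit ball of $B(H)$ to that of $P$ preserves all these relations. The relations with $c=0$ show that $\Phi$ extends linearly. The relations $Z=c$ show that it fixes $P$. So $\Phi$ is a norm-one projection, a contradiction.

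Now assume that $\tau$ exists. Some subalgebra of $P$ generated by finitely many unitaries is non-injective. Adjoin these unitaries to $\mathbb C1$ one at a time, and let $Q$ be the first non-injective algebra obtained. Its predecessor is injective and has separable predual, so is generated by two unitaries. Thus $Q$ is generated by three unitaries $u_1,u_2,u_3$. Put
$$V=\Big\{\sum_{i=1}^3(X_i-u_iX_iu_i^*):X_i\in B(H)\Big\}.$$

Suppose that $|\tau(c)|\le\|c-v\|$ for all $c\in Q$ and $v\in V$. By Hahn–Banach there is a state $\varphi$ on $B(H)$ that equals $\tau$ on $Q$ and vanishes on $V$. Then $\varphi(xX)=\varphi(Xx)$ for all $X\in B(H)$ and all $x$ in the \*-algebra generated by the $u_i$. For $x\in Q$, both sides are bounded in modulus by $\|X\|\tau(x^*x)^{1/2}$, so the identity extends to $Q$. This makes $Q$ injective, a contradiction.

After scaling, there are therefore $c\in Q$ and $v\in V$ with $\|c-v\|\le1<|\tau(c)|$. For large $\lambda$, the system
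$$Z_7+\lambda\sum_{i=1}^3(Z_i-Z_{i+3})=c,\qquad Z_{i+3}-u_iZ_iu_i^*=0\quad(i=1,2,3)$$
is solvable by contractions in $B(H)$. A solution by contractions in $P$ would give $|\tau(c)|=|\tau(Z_7)|\le1$. ∎

**Lemma 3.** *Given a system as in Lemma 2, there is a map $T:M_2\to M_l(P)$ that is representable in $M_l(B(H))$ but not in $M_l(P)$. Here $l=l(n,m)$ depends only on $n$ and $m$.*

*Proof.* **Step 1: reduction to one equation.** In $M_m(P)$ put $A_i=\sum_se_{s1}\otimes a_{si}$ and $B_i=\sum_se_{1s}\otimes b_{si}$. Consider
$$\sum_iA_iZ_iB_i+\lambda\sum_{s\ne t}(e_{ss}\otimes1)Z_{st}(e_{tt}\otimes1)=\sum_se_{ss}\otimes c_s,$$
with independent unknowns $Z_i,Z_{st}$. Its diagonal entries are the system (1) for the $(1,1)$ entries of the $Z_i$. For large $\lambda$, the unknowns $Z_{st}$ absorb the off-diagonal entries. So it is solvable by contractions in $M_m(B(H))$ but not in $M_m(P)$.

Replacing $P$ by $M_m(P)$, we may assume that the system is a single equation
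$$\sum_{i=1}^ja_iZ_ib_i=c,\qquad j=n+m(m-1).\tag{2}$$
Fix a solution by contractions $Z_i\in B(H)$, and put $k=2j$.

**Step 2: construction of $T$.** Use the coordinates $t=p_{11}$ and $w=p_{12}$ on $S$, so that $|w|^2=t(1-t)$. Let $\mathcal P$ be the span of the entries of the function $p\mapsto p^{\otimes k}$. This is the space of polynomials of degree at most $k$ in $t,w,\bar w$. It is spanned by the functions $t^\alpha w^\beta$ with $\alpha+\beta\le k$ and their conjugates.

Choose distinct $t_1,\dots,t_j\in(0,1)$. Parametrize the circle $S_i=\{t=t_i\}$ by $w=r_i\zeta$, where $r_i=\sqrt{t_i(1-t_i)}$ and $\zeta\in\mathbb T$. Using normalized Haar measure, define $\pi_0:C(S)\to M_2(B(H))$ by
$$\pi_0(f)=\sum_{i=1}^jr_i^{-k}\int_{\mathbb T}f(t_i,r_i\zeta)\begin{pmatrix}a_ia_i^*&\bar\zeta^{k}a_iZ_ib_i\\ \zeta^k(a_iZ_ib_i)^*&b_i^*b_i\end{pmatrix}d\zeta .$$
The displayed matrices are positive, so $\pi_0$ is positive, hence completely positive. We have
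$$\pi_0(t^\alpha)\in M_2(P),\qquad\pi_0(t^\alpha w^\beta)=0\quad(0<\beta<k),\qquad\pi_0(w^k)=e_{12}\otimes c .$$
Therefore $\pi_0(\mathcal P)\subset M_2(P)$. Set
$$\pi(f)=(\mathrm{id}\otimes\pi_0)\big(f\cdot p^{\otimes(k-1)}\big),\qquad T(y)=\pi(\hat y).$$
The map $\pi$ is positive, and $T$ takes values in $M_2^{\otimes(k-1)}\otimes M_2(P)=M_{2^k}(P)$.

**Step 3: every representation has the same moments.** Suppose $T(y)=\Pi(\hat y)$ with $\Pi:C(S)\to M_2^{\otimes(k-1)}\otimes M_2(P)$ positive. Let
$$\pi'=(\operatorname{Tr}\otimes\mathrm{id})\Pi:C(S)\to M_2(P).$$
We claim that $\pi'=\pi_0$ on $\mathcal P$.

Fix a state $\omega$ on $M_2(B(H))$. The positive matrix-valued measure $(\mathrm{id}\otimes\omega)\Pi$ has the form $F(p)\,d\nu(p)$, where $\nu=\omega\circ\pi'$ and each $F(p)$ is a density matrix. Since $\Pi(\hat y)=\pi(\hat y)$ for all $y$,
$$\int p\otimes F(p)\,d\nu(p)=\int p^{\otimes k}\,d(\omega\circ\pi_0)(p).\tag{3}$$
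The right side is supported on the symmetric subspace of $(\mathbb C^2)^{\otimes k}$. By positivity, so is $p\otimes F(p)$ for $\nu$-almost every $p$.

A symmetric tensor fixed by $p$ acting in the first factor is fixed by $p$ acting in each factor. Hence $F(p)=p^{\otimes(k-1)}$ almost everywhere. Now (3) says that $\omega\circ\pi'=\omega\circ\pi_0$ on $\mathcal P$, which proves the claim.

**Step 4: a solution in $P$.** The nonnegative function $\prod_i(t-t_i)^2$ belongs to $\mathcal P$, so $\pi'$ annihilates it. Thus $\pi'(f)=\sum_i\pi_i'(f|_{S_i})$ for positive maps $\pi_i':C(S_i)\to M_2(P)$. Applying Step 3 to the Lagrange interpolation polynomials in $t$ gives
$$r_i^k\pi_i'(1)=\operatorname{diag}(a_ia_i^*,\,b_i^*b_i)=:\Delta_i .$$

Put $X_i=r_i^k\pi_i'(\zeta^k)$. Complete positivity gives $\begin{pmatrix}\Delta_i&X_i\\X_i^*&\Delta_i\end{pmatrix}\ge0$. Hence $X_i=\Delta_i^{1/2}Y_i\Delta_i^{1/2}$ for a contraction $Y_i$ in the von Neumann algebra $M_2(P)$. By polar decomposition,
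$$(X_i)_{12}=|a_i^*|\,(Y_i)_{12}\,|b_i|=a_iZ_i'b_i$$
for a contraction $Z_i'\in P$. Finally $\sum_iX_i=\pi'(w^k)=e_{12}\otimes c$. So the $Z_i'$ solve (2) in $P$, a contradiction. ∎

*Proof of Proposition 1.* If $P$ is properly infinite, apply Lemmas 2 and 3 and use $M_l(P)\cong P$. In type II$_1$, first fix $l=l(7,4)$ and write $P\cong M_l(P_0)$. The algebra $P_0$ is non-injective and has a faithful normal tracial state. Apply the two lemmas to $P_0$. ∎

## 3. Proofs of Theorems A and B

**Lemma 4.** *If a functional $\sigma$ on $A\otimes M_2$ lies in the weak\*-closed convex cone generated by the product states, then $y\mapsto\sigma(\,\cdot\otimes y)$ is representable in $A^*$.*

*Proof.* An approximating functional has the form $\sum_i\varphi_i\otimes\operatorname{Tr}(p_i\,\cdot)$ with $\varphi_i\geq0$ and $p_i\in S$. It is represented by $f\mapsto\sum_if(p_i)\varphi_i$. The norms of these maps converge to $\sigma(1)$. Take a point-weak\* cluster point. ∎

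We also need a remark on corners. Suppose $e_\lambda\uparrow1$ are projections in $M$ and every $e_\lambda Me_\lambda$ is injective, with norm-one projection $E_\lambda$. A point-weak\* cluster point of the maps $X\mapsto E_\lambda(e_\lambda Xe_\lambda)$ shows that $M$ is injective. Type I algebras are injective, so the type decomposition gives:

(∗) A non-injective $M$ has a non-injective σ-finite corner $eMe$ that is properly infinite or of type II$_1$. If $M$ has a faithful normal semifinite trace, $e$ can be taken of finite trace.

**Proposition 5.** *If $M$ is not injective, there is a normal state $\sigma$ on $M\otimes M_2$ such that:*

(a) *$\sigma\circ(\mathrm{id}\otimes\psi)\ge0$ on $M\otimes_{\min}Q$ for every C\*-algebra $Q$ and every positive $\psi:Q\to M_2$;*

(b) *$y\mapsto\sigma(\,\cdot\otimes y)$ is not representable in $M^*$.*

*Proof.* Take $e$ from (∗) and represent $eMe$ with a cyclic and separating vector $\Omega$. By Tomita's theorem its commutant $P$ is anti-isomorphic to $eMe$. Take $T:M_2\to P$ from Proposition 1 and define
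$$\sigma(x\otimes y)=\langle exe\,T(y)\Omega,\Omega\rangle.$$
Since $T$ is positive and nonzero, we can rescale it so that $\sigma(1)=1$.

For positive $\psi$, the map $T\psi$ factors through $C(S)$ by positive maps, so it is completely positive. For $X=\sum_ix_i\otimes q_i$ we obtain
$$\sigma\big((\mathrm{id}\otimes\psi)(X^*X)\big)=\sum_{i,j}\langle ex_i^*x_je\;T\psi(q_i^*q_j)\Omega,\Omega\rangle\ge0,$$
because the entrywise product of positive matrices over two commuting algebras is positive. The functional $\sigma\circ(\mathrm{id}\otimes\psi)$ is a finite sum of product functionals, so it is continuous for the minimal norm. This proves (a). Taking $\psi=\mathrm{id}$ shows that $\sigma$ is a state.

Suppose $\beta:C(S)\to M^*$ is positive and $\beta(\hat y)=\sigma(\,\cdot\otimes y)$. For $0\le f\le1$ we have, on $eMe$,
$$0\le\beta(f)\le\beta(1)\le\|T(1)\|\,\langle\,\cdot\,\Omega,\Omega\rangle .$$
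The commutant Radon–Nikodym theorem gives a unique $\pi'(f)\in P_+$ with $\beta(f)(x)=\langle x\pi'(f)\Omega,\Omega\rangle$ for $x\in eMe$. By uniqueness, $\pi'$ extends to a positive linear map with $\pi'(\hat y)=T(y)$. This contradicts the choice of $T$. ∎

### Necessity in Theorem A

Let $M$ be non-injective and $N$ non-abelian. Then $N$ contains nonzero $2\times2$ matrix units $f_{ij}$. Choose a normal state $\omega$ with $\omega(f_{11})=1$, and define
$$\iota(e_{ij})=f_{ij},\qquad E(y)=[\omega(f_{1i}yf_{j1})]_{i,j}.$$
The map $E:N\to M_2$ is normal, unital and completely positive, and $E\iota=\mathrm{id}$.

By (a), the normal state $\rho=\sigma\circ(\mathrm{id}\otimes E)$ has the asserted positivity property. If $\rho$ were separable, so would be $\rho\circ(\mathrm{id}\otimes\iota)=\sigma$. This contradicts Lemma 4 and (b).

For the density formulation, let $\tau$ be the trace on $M$ and take $e$ from (∗) with $\tau(e)<\infty$. Apply Proposition 1 to $eMe$, obtaining $T(y)=\pi(\hat y)$, and normalize so that $\tau(T(1))=1$. View $M_2$ as a corner of $B(H)$ and put
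$$h=\sum_{i,j}T(e_{ij})\otimes e_{ji}=(\pi\otimes\mathrm{id})(p\mapsto p).$$
For every positive $\psi$, complete positivity of $\pi$ gives
$$(\mathrm{id}\otimes\psi)(h)=(\pi\otimes\mathrm{id})(p\mapsto\psi(p))\ge0 .$$
On $eMe\otimes M_2$, the state with density $h$ is $x\otimes y\mapsto\tau(xT(y))$. If it were separable, Lemma 4 would give a representing map $\beta$ with $0\le\beta(f)\le\|T(1)\|\tau$ for $0\le f\le1$. The densities of the $\beta(f)$ with respect to $\tau$ would then represent $T$ in $eMe$, a contradiction.

### Necessity in Theorem B

Let $A$ be non-nuclear and $B$ non-abelian. Apply the construction of $\rho$ to $M=A^{**}$ and $N=B^{**}$. Let $\rho_0$ be the restriction of $\rho$ to $A\otimes_{\min}B$. It inherits the positivity property.

The Choi matrix $[f_{ij}]$ is a weak\* limit of positive elements of $M_2(B)$. So there are completely positive maps $\iota_\lambda:M_2\to B$ converging point-weak\* to $\iota$. The functionals $\rho_0\circ(\mathrm{id}\otimes\iota_\lambda)$ converge weak\* to $\sigma|_{A\otimes M_2}$.

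If $\rho_0$ were weakly separable, Lemma 4 would apply to this limit. Then $y\mapsto\sigma(\,\cdot\otimes y)$ would be representable in $A^*=M_*$, contradicting (b).

### Sufficiency (known; compare [1, 3, 4])

First let $M=M_k$. If $\rho$ is entangled, Hahn–Banach gives a self-adjoint $x\in M_k\otimes N$ that is nonnegative on normal product states and has $\rho(x)<0$. Write $x=\sum e_{ij}\otimes\psi(e_{ij})$. Then $\psi$ is positive. Since $\sum e_{ij}\otimes e_{ij}\ge0$, condition (PM) fails.

For injective $M$, take completely positive approximations $M\xrightarrow{\alpha_\lambda}M_{k_\lambda}\xrightarrow{\beta_\lambda}M$ of the identity. If $\rho$ satisfies (PM), so does $\rho\circ(\beta_\lambda\otimes\mathrm{id})$, which is therefore separable. Hence $\rho\circ(\beta_\lambda\alpha_\lambda\otimes\mathrm{id})$ is separable.

The contractions $\beta_\lambda\alpha_\lambda\otimes\mathrm{id}$ converge point-weak\* to the identity, as one checks on normal product functionals. So these separable states converge weakly to $\rho$, and $\rho$ is separable by Mazur's theorem.

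If $N$ is abelian, then $N$ is injective and $\psi\otimes\mathrm{id}_N$ is positive for every positive $\psi:M_k\to M$. Apply the preceding argument with the factors exchanged.

The same proof, with weak\* closures and point-norm approximations, gives sufficiency in Theorem B. ∎

## 4. Proof of Theorem C

Let $\mathrm{Sep}$ be the cone of separable positive operators on $\mathbb C^d\otimes\mathbb C^d$, and let
$$\mathcal W=\{W=W^*:\operatorname{Tr}W=1,\ \operatorname{Tr}(WX)\ge0\text{ for all }X\in\mathrm{Sep}\}.$$
The letter $C$ denotes absolute constants.

We use standard Gaussian concentration. For $\Lambda$-Lipschitz functions of a standard Gaussian vector,
$$\mathbb P(F>\mathbb EF+t)\le e^{-t^2/(2\Lambda^2)},\qquad\mathbb E\max_{i\le n}F_i\le\max_i\mathbb EF_i+\Lambda\sqrt{2\log n}.\tag{4}$$
We also use that the unit ball of a real $n$-dimensional normed space has a $\delta$-net of size at most $(1+2/\delta)^n$.

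Put $s_{ij}=e_{ij}+e_{ji}$. For $\alpha=(i,j,i',j')$ with $i<j$ and $i'<j'$, put $E_\alpha=s_{ij}\otimes s_{i'j'}$. With independent standard real Gaussians $g_\alpha$, define
$$G=\sum_\alpha g_\alpha E_\alpha=\sum_{i<j}s_{ij}\otimes G_{ij}.$$

Our states will be perturbations of $I/d^2$ in the direction $G$. Lemma 6 bounds the mean response of a positive map to $G$. Lemma 8 gives concentration of that response at rate $d^4$, on an event that does not depend on the map.

**Lemma 6.** *Let $L:M_d\otimes M_d\to M_K$ be linear and unital, with $L(X)\ge0$ for $X\in\mathrm{Sep}$. Then $\mathbb E\|L(G)\|\le C(d+\sqrt{\log K})$.*

*Proof.* The *corners* of $\alpha$ are $x_1=(i,i')$, $x_2=(j,j')$, $x_3=(i,j')$ and $x_4=(j,i')$. For $x\in\{1,\dots,d\}^2$, let $e_x$ be the corresponding diagonal matrix unit. For all $u,v>0$,
$$ue_{x_1}+u^{-1}e_{x_2}+ve_{x_3}+v^{-1}e_{x_4}\pm E_\alpha\in\mathrm{Sep}.\tag{5}$$
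Indeed, put $X=ae_{ii}+a^{-1}e_{jj}$ and $X'=be_{i'i'}+b^{-1}e_{j'j'}$, where $a=\sqrt{uv}$ and $b=\sqrt{u/v}$. The operator in (5) equals
$$\tfrac12\big[(X+s_{ij})\otimes(X'\pm s_{i'j'})+(X-s_{ij})\otimes(X'\mp s_{i'j'})\big],$$
and all four factors are positive.

Fix a sequence $\alpha_1,\dots,\alpha_q$, with repetitions allowed. Let $D(x)$ be the number of indices $r$ for which $x$ is a corner of $\alpha_r$. Thus $\sum_xD(x)=4q$. Put
$$w_D(\alpha)=D(x_1)D(x_2)+D(x_3)D(x_4).$$
Apply (5) to $\alpha_r$ with $u^2=D(x_2)/D(x_1)$ and $v^2=D(x_4)/D(x_3)$. This gives
$$\sum_{x\text{ a corner of }\alpha_r}\frac{e_x}{D(x)}\ \pm\ z_rE_{\alpha_r}\in\mathrm{Sep}\qquad\text{for real }z_r\text{ with }|z_r|\le w_D(\alpha_r)^{-1/2}.$$
Summing over $r$ yields $I\pm\sum_rz_rE_{\alpha_r}\in\mathrm{Sep}$. Therefore $\|\sum_rz_rL(E_{\alpha_r})\|\le1$. For complex $z_r$ obeying the same bounds, this norm is at most 2.

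The polynomial $f(g)=\operatorname{Tr}L(G)^{2q}$ is homogeneous of degree $2q$. With $\Delta$ the Laplacian,
$$\mathbb Ef=\frac{\Delta^qf}{2^qq!}=\frac1{q!}\sum_{\alpha_1,\dots,\alpha_q}[z_1^2\cdots z_q^2]\ \operatorname{Tr}\Big(\sum_rz_rL(E_{\alpha_r})\Big)^{2q},$$
where the brackets extract a coefficient. By Cauchy's estimate, each coefficient has modulus at most $K4^q\prod_rw_D(\alpha_r)$.

Group the sequences according to $D$. There are at most $2^{4q+d^2}$ possible functions $D$. For each of them, $\sum_\alpha w_D(\alpha)\le(\sum_xD(x))^2=16q^2$. Hence
$$\mathbb E\|L(G)\|^{2q}\le\mathbb Ef\le\frac{K4^q\,2^{4q+d^2}(16q^2)^q}{q!}\le K2^{d^2}(Cq)^q .$$
Take $q=d^2+\lceil\log K\rceil$. ∎

Define
$$U=\sup_{|\xi|=|\eta|=1}|\langle G(\xi\otimes\eta),\xi\otimes\eta\rangle|,\qquad Y=\sup\Big(\sum_{i<j}\ \sum_{a,b\in\{i,j\}}|\langle G_{ij}\xi_a,\eta_b\rangle|^2\Big)^{1/2}.$$
The second supremum is over $\xi_1,\dots,\xi_d,\eta_1,\dots,\eta_d$ in the unit ball of $\mathbb C^d$.

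**Lemma 7.** *We have $\mathbb E\|G\|\le Cd$, $\mathbb EU\le C\sqrt d$ and $\mathbb EY\le Cd$.*

*Proof.* The first bound is Lemma 6 with $L=\mathrm{id}$. For the others, note that $\sum_{i<j}|\langle s_{ij}\xi,\xi'\rangle|^2\le2$ for $\xi,\xi'$ in the unit ball.

For fixed vectors in the unit ball, $|\langle G(\xi\otimes\eta),\xi'\otimes\eta'\rangle|$ has mean at most 2 and is 2-Lipschitz in $g$. Its supremum is at most twice its maximum over four $1/8$-nets, each of size at most $17^{2d}$. Now (4) bounds $\mathbb EU$.

The expression defining $Y$ is the Euclidean norm of a sesquilinear map on $(\mathbb C^d)^d$, equipped with the norm $\max_i|\xi_i|$. At fixed arguments it has mean at most $2d$ and is $\sqrt8$-Lipschitz in $g$. Its supremum is at most twice its maximum over two $1/4$-nets, each of size at most $9^{2d^2}$. Apply (4) again. ∎

**Lemma 8.** *For every $R\ge1$ and $W\in\mathcal W$ there is a real vector $\gamma(W)$ such that, for all $g$,*
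$$|\gamma(W)|\le2\sqrt{R/d},\qquad|\operatorname{Tr}(WG)-\langle\gamma(W),g\rangle|\le\sqrt{6d/R}\;Y .$$

*Proof.* Write $W=\sum e_{ij}\otimes W_{ij}$. Then $W_{ii}=w_i\sigma_i$ for density matrices $\sigma_i$ and weights $w_i\ge0$ with sum 1. Put $B_{ij}=W_{ij}+W_{ji}$, so that
$$\operatorname{Tr}(WG)=\sum_{i<j}\operatorname{Tr}(B_{ij}G_{ij}).$$
Positivity on product vectors gives $\pm B_{ij}\le aW_{ii}+a^{-1}W_{jj}$ for every $a>0$. Take $a=\sqrt{w_j/w_i}$, passing to a limit if a weight vanishes. We obtain
$$\pm B_{ij}\le\sqrt{w_iw_j}\,(\sigma_i+\sigma_j).\tag{6}$$

Split $\sigma_i=x_i^2+y_i^2$ spectrally, with $x_i,y_i\ge0$ and with $x_i^2$ carrying the eigenvalues at most $R/d$. Then $\operatorname{rank}y_i\le d/R$.

The block row $V=(x_i\ \ x_j\ \ y_i\ \ y_j)$ satisfies $VV^*=\sigma_i+\sigma_j$. By (6), $B_{ij}=\sqrt{w_iw_j}\,VZV^*$ for a self-adjoint contraction $Z$. Put $V_0=(x_i\ \ x_j\ \ 0\ \ 0)$ and $B^0_{ij}=\sqrt{w_iw_j}\,V_0ZV_0^*$. In Hilbert–Schmidt norm,
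$$\|B^0_{ij}\|_2\le\sqrt{w_iw_j}\,\|V_0\|\,\|V_0\|_2\le2\sqrt{w_iw_jR/d}.$$
Define $\gamma(W)_\alpha=\operatorname{Tr}(B^0_{ij}s_{i'j'})$. Since $\sum_{i<j}w_iw_j\le1/2$,
$$|\gamma(W)|^2\le2\sum_{i<j}\|B^0_{ij}\|_2^2\le4R/d .$$

The difference $B_{ij}-B^0_{ij}$ is a sum of twelve terms $\sqrt{w_iw_j}\,uZ'v$. Here $Z'$ is a contraction, $u$ and $v$ are blocks of $V$, and at least one of $u,v$ has rank at most $d/R$. For each term,
$$|\operatorname{Tr}(uZ'vG_{ij})|\le\|vG_{ij}u\|_1\le\sqrt{d/R}\,\|vG_{ij}u\|_2 .$$
The sum of $\|vG_{ij}u\|_2^2$ over all sixteen pairs of blocks is
$$t_{ij}=\operatorname{Tr}\big((\sigma_i+\sigma_j)G_{ij}(\sigma_i+\sigma_j)G_{ij}\big).$$
Two applications of Cauchy–Schwarz bound the total error by $\sqrt{6d/R}\,(\sum_{i<j}t_{ij})^{1/2}$.

Finally, the expression $\sum_{i<j}\operatorname{Tr}((\sigma_i+\sigma_j)G_{ij}(\sigma_i'+\sigma_j')G_{ij})$ is separately affine in the $2d$ density matrices $\sigma_i,\sigma_i'$. Its maximum is attained at pure states, and is therefore at most $Y^2$. So $\sum_{i<j}t_{ij}\le Y^2$. ∎

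### The lower bound

By choosing $c$ small we may assume $d$ is large. We have $\operatorname{Tr}G^2=4|g|^2$, and $g$ has at least $d^4/16$ coordinates. By Lemma 7 and the inequalities of Markov and Chebyshev, there is an absolute constant $C_0\ge1$ such that $\mathbb EY\le C_0d$ and the event
$$\mathcal E=\{\|G\|\le C_0d,\quad Y\le C_0d,\quad U\le C_0\sqrt d,\quad\operatorname{Tr}G^2\ge d^4/8\}$$
has probability at least $1/2$. Put
$$\theta=\frac{d^{3/2}}{16C_0\kappa},\qquad\rho=\frac{I+G/\theta}{d^2},$$
and let $\mu$ be the law of $\rho$ conditioned on $\mathcal E$.

For small $c$ we have $\theta\ge C_0d$. Since $\operatorname{Tr}G=0$, the operator $\rho$ is a state on $\mathcal E$. On this event $I-G/(C_0\sqrt d)$ is nonnegative on $\mathrm{Sep}$, while
$$\operatorname{Tr}\Big[\Big(I-\frac G{C_0\sqrt d}\Big)\Big(I+\frac G{\kappa\theta}\Big)\Big]=d^2-\frac{16\operatorname{Tr}G^2}{d^2}\le-d^2 .$$
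So $\rho$ is $\kappa$-robustly entangled.

Let $\psi:M_d\to M_k$ be a nonzero positive map with $\log k\le cd^3/\kappa^2$. Compressing to the support of $\psi(I)$ and conjugating by $\psi(I)^{-1/2}$ does not change which states it detects. So assume $\psi$ is unital, and put $L=\mathrm{id}\otimes\psi$. Detection of $\rho$ implies $\|L(G)\|>\theta$. On the other hand, Lemma 6 gives $\mathbb E\|L(G)\|\le\theta/4$ when $c$ is small.

For each unit vector $\xi$, define $W_\xi\in\mathcal W$ by $\operatorname{Tr}(W_\xi X)=\langle L(X)\xi,\xi\rangle$. Then $\|L(G)\|=\sup_\xi|\operatorname{Tr}(W_\xi G)|$.

Choose $R$ so that $\sqrt{6d/R}\,C_0d=\theta/4$. Thus $R\geq1$ is an absolute constant times $\kappa^2$. Define
$$F(g)=\sup_\xi|\langle\gamma(W_\xi),g\rangle|.$$
By Lemma 8, $F$ is $2\sqrt{R/d}$-Lipschitz and
$$\big|F-\|L(G)\|\big|\le\sqrt{6d/R}\,Y.$$
It follows that $\mathbb EF\le\theta/2$, and that on $\mathcal E$ detection implies $F>3\theta/4$. By (4),
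$$\mu\{\rho:\psi\text{ detects }\rho\}\le2\exp\Big(-\frac{\theta^2d}{128R}\Big)=2\exp(-c'd^4/\kappa^4)$$
for an absolute constant $c'>0$. Since $d^4/\kappa^4\ge d^2/c^4$, the factor 2 is absorbed by decreasing $c$. A union bound with $\kappa=2$ gives the lower bound on $N(d)$.

### The upper bound

The set $\mathcal K=\mathcal W-I/d^2$ is a convex body in the space of traceless self-adjoint matrices, which has dimension $n=d^4-1$. It is invariant under conjugation by local unitaries, so its centroid is 0. The Milman–Pajor inequality [13] for such bodies says that $\mathcal K_0=\mathcal K\cap(-\mathcal K)$ has volume at least $2^{-n}\operatorname{vol}\mathcal K$.

Choose a maximal set $\mathcal N\subset\mathcal K$ for which the translates $V+\frac14\mathcal K_0$, $V\in\mathcal N$, have disjoint interiors. They lie in $\frac54\mathcal K$, so $|\mathcal N|\le10^n$. Maximality gives $\mathcal K\subset\mathcal N+\frac12\mathcal K$. Comparing support functions yields $\frac12\mathcal K\subset\operatorname{conv}\mathcal N$.

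If $\rho$ is 2-robustly entangled, some $V\in\mathcal K$ satisfies
$$0>\operatorname{Tr}\big[(I/d^2+V)(\rho+I/d^2)/2\big]=\operatorname{Tr}\big[(I/d^2+V/2)\rho\big].$$
Hence $\operatorname{Tr}(W\rho)<0$ for some $W\in I/d^2+\mathcal N$. Write $W=\sum e_{ij}\otimes\varphi(e_{ij})$. Then $\varphi:M_d\to M_d$ is positive and its adjoint detects $\rho$. Thus $N(d)\le10^{d^4}$. ∎
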